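# Besicovitch sets and Menshov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 1 < c < 2, every measurable function on ℝ is the sum of an almost everywhere convergent trigonometric series with frequencies ±n^c. The same holds on the circle with frequencies ±⌊n^c⌋. More generally, n^c may be replaced by any sequence whose gaps tend to infinity and whose second differences tend to zero. The proof uses a Besicovitch-type configuration of lines. We also classify the logarithmico-exponential sequences of subquadratic growth that have this representation property on ℝ, and we determine exactly how fast such a spectrum can approach the integers.

## 1. Introduction

Write e(x) = e^{2πix}. Let X be ℝ or the circle 𝕋, identified with [−1/2, 1/2]. A locally finite set Γ ⊂ ℝ, with Γ ⊂ ℤ if X = 𝕋, is a *Menshov spectrum* for X if every measurable f : X → ℂ has an expansion

$$f(x)=\lim_{T\to\infty}\sum_{\lambda\in\Gamma,\ |\lambda|\le T}c_\lambda e(\lambda x)\quad\text{for a.e. }x\in X.\tag{1}$$

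For Λ ⊂ (0, ∞), put ±Λ = Λ ∪ (−Λ) and ⌊Λ⌋ = {⌊λ⌋ : λ ∈ Λ, λ ≥ 1}.

### Previous results

Menshov proved that ℤ is a Menshov spectrum for 𝕋 (see [Ba, Ch. XV]). Arutyunyan [Ar] extended this to symmetric sets containing arbitrarily long intervals of integers. Kozma and Olevskiĭ proved the following.

- There is a Menshov spectrum for ℝ of the form n + o(1) [KO1]. Random perturbations of the integers work if they decay sufficiently slowly, while perturbations of size O(|n|^{−κ}), κ > 0, never work [KO4]. No admissible rate was given.
- There are Menshov spectra that are almost Hadamard lacunary [KO2, KO4].
- For any w(n) → ∞ there is a Menshov spectrum for 𝕋 of the form ±n² + o(w(n)), but there is none of the form ±n² + O(1) [KO2].

The sparse examples are built to contain prescribed arithmetic blocks. The related frames and bases of translates in L²(ℝ), due to Lev and Tselishchev [LT] and to Freeman, Liehr and Taylor [FLT], also use specially constructed sets. Kozma and Olevskiĭ point out in [KO3] that it may be difficult to decide whether a *given* sequence is a Menshov spectrum, even when its gaps grow slowly. To my knowledge, no naturally occurring sequence with gaps tending to infinity was known to be one.

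### New results

**Theorem 1.** Let Λ = {λ₁ < λ₂ < ⋯} ⊂ (0, ∞), with λₙ → ∞ and

$$\lambda_{n+2}-2\lambda_{n+1}+\lambda_n\to0 .$$

Suppose that the gaps λₙ₊₁ − λₙ do not converge to a finite positive limit. Then ±Λ is a Menshov spectrum for ℝ, and ±⌊Λ⌋ is a Menshov spectrum for 𝕋.

This covers n^c for 1 < c < 2, as well as n log n and n²/log n. Neither hypothesis can be dropped, since λₙ = εn² and λₙ = n give periodic sums.

Theorem 1 follows from a combinatorial criterion. For H ∈ ℕ, let D_H(Λ) be the set of d > 0 for which there is ν ∈ ℝ with

$$\operatorname{dist}(\nu+hd,\Lambda)\le 1/H\qquad(h=0,1,\dots,H).$$

**Theorem 2.** Let Λ ⊂ (0, ∞) have finitely many points in each bounded interval. Suppose that, for every H, the set D_H(Λ) contains a closed interval of length 1. Then ±Λ is a Menshov spectrum for ℝ, and ±⌊Λ⌋ is a Menshov spectrum for 𝕋.

For regular sequences of subquadratic growth we obtain a complete answer. An *L-function* in the sense of Hardy [Ha] is a real function, defined for large t, built from t and constants by arithmetic operations, exp and log.

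**Theorem 3.** Let λ be an L-function with λ(t) → ∞ and λ(t) = o(t²). Let Λ = {λ(n) : n ≥ n₀}, with n₀ large. Then ±Λ is a Menshov spectrum for ℝ if and only if

$$\frac{|\lambda(t)-ct|}{\log t}\to\infty\quad\text{for every }c>0.\tag{2}$$

Thus n + (log n)^{1+ε} gives a Menshov spectrum, while n + log n and n + 1/log n do not. The last system is nevertheless complete for convergence in measure, by Olevskiĭ's theorem [Ol].

Finally, we close the gap left by the concluding remark of [KO1].

**Theorem 4.** Let ω₁ ≥ ω₂ ≥ ⋯ > 0. The following are equivalent.

1. There is a Menshov spectrum {λₙ : n ∈ ℤ} for ℝ with |λₙ − n| ≤ ω_{|n|} for all n ≠ 0.
2. There is no κ > 0 such that ωₙ = O(n^{−κ}).

In all the positive results, the coefficients in (1) can be taken to lie in ℓ^q for every q > 2. For separated frequencies this is optimal, since ℓ² coefficients give a locally square-integrable sum.

### Method

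Section 2 reduces representation to the localization of a square function Σ|W_j|². It is a probabilistic development of the Riesz-product iteration in [KO2, §3].

When the gaps tend to infinity, localization in L² is ruled out by Ingham's inequality. We localize in measure instead. A polynomial whose spectrum is a progression of difference a + s can be concentrated near a line in the plane with coordinates (ax mod 1, x). The slope of the line is determined by s. We choose the lines so that they spread evenly over a given interval of x and are compressed into a small set elsewhere.

Combining Besicovitch sets with random signs goes back to Fefferman [Fe]. Our configuration is a variant of the dyadic Perron tree (see Keich [Ke]), in the spirit of Falconer's sets with prescribed projections [Fa].

## 2. A square-function criterion

A *polynomial* is a finite sum W = Σ c_λ e(λx). Put ‖W‖_A = Σ|c_λ|, and let W\*(x) be the largest modulus of its symmetric partial sums at x.

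Let μ be Lebesgue measure if X = 𝕋, and ½e^{−|x|}dx if X = ℝ. Put

$$\|f\|_0=\int_X\min(1,|f|)\,d\mu .$$

Convergence in ‖·‖₀ is convergence in measure on bounded intervals.

Fix a set Λ ⊂ (0, ∞) with finitely many points in each bounded interval. For 0 < ε < 1, an *ε-family* is a finite sequence of polynomials W₁, …, W_m with the following properties.

- All frequencies lie in Λ ∩ (1/ε, ∞).
- If i < j, every frequency of W_i is smaller than every frequency of W_j.
- Σ_j ‖W_j‖_A^{2+ε} ≤ ε³.

In particular ‖W_j‖_A ≤ ε. An ε′-family is an ε-family whenever ε′ ≤ ε. The *intensity* of the family is Σ_j|W_j|².

Let 𝒞(Λ) be the set of measurable ρ : X → [0, ∞) such that, for every ε, some ε-family has intensity within ε of ρ in ‖·‖₀. This set is closed under limits in measure and under multiplication by nonnegative constants. It is also closed under addition: choose a family for ρ₁, then a family for ρ₂ with larger frequencies, and concatenate them.

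**Proposition 5.** Suppose there is a measurable g : X → (0, ∞) such that g·1_I ∈ 𝒞(Λ) for every compact interval I ⊂ X. Then ±Λ is a Menshov spectrum for X, and the coefficients can be taken to lie in ℓ^q for every q > 2.

*Proof.* By the closure properties, 𝒞(Λ) contains every finite nonnegative measurable function. It suffices to represent a real function f.

*The construction.* We build a random series in steps, each with finitely many outcomes. Put F₁ = f and ε_k = 4^{−k}. Given the outcomes before step k, let

$$u_k=|F_k|+\varepsilon_k .$$

Since u_k² ∈ 𝒞(Λ) and u_k ≥ ε_k, we can choose an ε_k-family W₁, …, W_m, with frequencies larger than all those used earlier, such that the set

$$G_k=\Big\{x:\ \tfrac12u_k(x)^2\le\sum_j|W_j(x)|^2\le2u_k(x)^2\Big\}$$

satisfies μ(G_k) ≥ 1 − 2^{−k}. Take new independent variables ζ_j, uniform on {1, −1, i, −i}. With τ = 1/20, set

$$P_k=\tau\sum_j\operatorname{Re}(\zeta_jW_j),\qquad F_{k+1}=F_k-P_k .$$

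*One step.* For all real y,

$$\tfrac12\big(|1+y|^{1/2}+|1-y|^{1/2}\big)\le1-y^2/8+2y^4.\tag{3}$$

For |y| ≤ 1 this follows from the binomial series. For |y| > 1 the left side is at most 1 + |y|^{1/2} ≤ 1 + y⁴.

Let 𝔼_k denote expectation conditional on the outcomes before step k, and let x ∈ G_k. The variable Y = P_k(x)/u_k(x) is a sum of independent symmetric terms. For z ∈ ℂ we have 𝔼(Re ζ_j z)² = |z|²/2 and 𝔼(Re ζ_j z)⁴ ≤ |z|⁴/2. Hence

$$\tau^2/4\le\mathbb E_kY^2\le\tau^2,\qquad \mathbb E_kY^4\le3(\mathbb E_kY^2)^2\le3\tau^4 .$$

By (3) and symmetry,

$$\mathbb E_k|1\pm Y|^{1/2}\le\theta:=1-\tau^2/32+6\tau^4<1 .$$

The value F_k(x) is within ε_k of one of ±u_k(x). Subadditivity of the square root therefore gives

$$\mathbb E_k\,u_{k+1}(x)^{1/2}\le\theta\,u_k(x)^{1/2}+2^{1-k}.\tag{4}$$

A symmetric partial sum of P_k equals τΣ_{j≤l} Re(ζ_jW_j) for some l, up to an error of at most ε_k ≤ u_k. By Doob's L² inequality, the maximum over l of the modulus of these sums has conditional second moment at most 4τ²u_k(x)² ≤ u_k(x)². Thus

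$$\mathbb E_k\,P_k^*(x)^{1/2}\le2u_k(x)^{1/2}.\tag{5}$$

*Convergence.* Fix x and n. For k ≥ n, let χ_k be the indicator of the event x ∈ G_n ∩ ⋯ ∩ G_{k−1}, with χ_n = 1. Note that χ_{k+1} is determined before step k.

Put a_k = 𝔼[χ_k u_k(x)^{1/2}]. Then a_n < ∞, and (4) gives a_{k+1} ≤ θa_k + 2^{1−k}. So Σa_k < ∞, and by (5) also Σ𝔼[χ_{k+1}P_k\*(x)^{1/2}] < ∞. Therefore, almost surely on the event that x ∈ G_k for all k ≥ n,

$$F_k(x)\to0\quad\text{and}\quad P_k^*(x)\to0.\tag{6}$$

Apply the Borel–Cantelli lemma on the product of (X, μ) with the probability space. For almost every pair (x, outcome), we have x ∈ G_k for all large k. By Fubini's theorem, there is an outcome for which (6) holds for a.e. x.

For this outcome ΣP_k, written in order of increasing |λ|, is an expansion (1) of f. Once 2 + ε_k ≤ q, the coefficients of P_k satisfy Σ|c_λ|^q ≤ 2ε_k³. This proves the ℓ^q assertion. ∎

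## 3. A Besicovitch configuration

**Lemma 6.** Let I be a compact interval of positive length, and let L, ε > 0. There are real affine functions ℓ₁, …, ℓ_J and a polynomial Q(y) = Σ_{h=0}^H q_h e(hy), with JΣ|q_h|² ≤ 2, such that

$$R(y,x)=\sum_{j=1}^J|Q(y+\ell_j(x))|^2$$

satisfies

$$\int_{-L}^L\int_0^1\min\big(1,|R(y,x)-1_I(x)|\big)\,dy\,dx<\varepsilon.\tag{7}$$

*Proof.* After an affine change of x and an adjustment of L and ε, we may assume that I = [0, 1] and L ≥ 1. We use parameters 0 < γ < 1/4 and M, n ∈ ℕ. Define

$$v_\theta(x)=(1-\theta)x+\theta\gamma(1-x),\qquad\theta_k=\min(k/n,1),$$

and, for b ∈ {0,1}^{2n},

$$\ell_b(x)=\frac12\sum_{k=1}^{2n}b_k2^{-k}v_{\theta_k}(x).$$

Put δ = γ²4^{−n}/2. Let p be a continuous probability density on ℝ/ℤ, supported in [0, δ], with p ≤ 2/δ. Set

$$R_0(y,x)=4^{-n}\sum_bp(y+\ell_b(x)).$$

Then ∫₀¹R₀(y, x)dy = 1 for every x.

*Inside I the lines are separated.* Let γ ≤ x ≤ 1 − γ. Then v_θ(x) is nonincreasing in θ ∈ [0, 1] and lies in [γ², 1]. So all ℓ_b(x) lie in [0, 1/2]. If b and b′ first differ at position k, then

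$$|\ell_b(x)-\ell_{b'}(x)|\ge\frac12v_{\theta_k}(x)\Big(2^{-k}-\sum_{i=k+1}^{2n}2^{-i}\Big)\ge\delta .$$

For each y, at most one summand of R₀ is therefore nonzero. Hence

$$R_0(y,x)\le4\gamma^{-2}.\tag{8}$$

*Outside I the lines are compressed.* Let x ∈ [−L, L] ∖ [0, 1]. Then v₀(x) and v₁(x) have opposite signs, so v_θ(x) = 0 for some θ ∈ (0, 1). Choose 1 ≤ k ≤ n with |θ_k − θ| ≤ 1/n. With L′ = 2L + 1,

$$|v_{\theta_i}(x)|\le L'(i-k+1)/n\qquad(i\ge k).$$

Once b₁, …, b_{k−1} are fixed, the numbers ℓ_b(x) lie in an interval of length at most

$$\frac{L'}{2n}\sum_{i\ge k}2^{-i}(i-k+1)=\frac{2L'2^{-k}}n .$$

Thus the support of R₀(·, x) has measure at most

$$2^{k-1}\big(2L'2^{-k}/n+\delta\big)\le L'/n+2^{-n}.\tag{9}$$

*Averaging.* Let

$$R_1(y,x)=\frac1M\sum_{i=1}^MR_0(y+t_i,x),$$

where the t_i are independent and uniform on [0, 1]. For γ ≤ x ≤ 1 − γ, this has mean 1 and, by (8), variance at most 4/(γ²M). We can therefore fix the t_i so that

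$$\int_\gamma^{1-\gamma}\int_0^1|R_1-1|\,dy\,dx\le\frac2{\gamma\sqrt M}.$$

By (9), the integral in (7), with R₁ in place of R, is at most

$$2\gamma+\frac2{\gamma\sqrt M}+2LM\big(L'/n+2^{-n}\big).$$

Choose γ, then M, then n, to make this less than ε.

Take the J = M4ⁿ affine functions ℓ_b + t_i. Let Q be a trigonometric polynomial sufficiently close to (p/J)^{1/2} in the uniform norm. Then (7) holds and J∫₀¹|Q|² ≤ 2. Multiplying Q by a character makes its frequencies nonnegative without changing |Q|. ∎

## 4. Proofs of Theorems 1 and 2

Keeping every q-th term of a progression shows that

$$qD_{qH}(\Lambda)\subset D_H(\Lambda)\qquad(q\in\mathbb N).\tag{10}$$

**Lemma 7.** Let Λ satisfy the hypothesis of Theorem 2. Fix real numbers s₁, …, s_m, not necessarily distinct. Fix also H ∈ ℕ, N > 0 and 0 < η ≤ 1. There are arbitrarily large a for which one can find ν_j ∈ ℝ and λ_{j,h} ∈ Λ ∩ (N, ∞) with

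$$|\lambda_{j,h}-\nu_j-h(a+s_j)|\le\eta\qquad(1\le j\le m,\ 0\le h\le H).$$

Moreover, the points λ_{j,h} have mutual distances at least 1, and the intervals [λ_{j,0}, λ_{j,H}] are pairwise disjoint.

*Proof.* Take an integer H′ ≥ max(1/η, m(4H+2) + H) and a large integer q. By (10), D_{H′}(Λ) contains an interval of length q. Let a ≥ q/2 be its midpoint. For large q, every a + s_j lies in this interval and in [3a/4, 5a/4].

So, for each j, there is a progression of difference a + s_j, indexed by 0, …, H′, whose terms are within η of Λ. For large q, all its terms of positive index exceed N + 1.

From these progressions we successively select blocks of H + 1 consecutive terms of positive index. We require the convex hull of each block to be at distance at least 3 from the earlier hulls. Each earlier hull excludes the starting points in an interval of length at most 5aH/2 + 6. If a ≥ 8, this excludes at most 4H + 2 starting points. There are at least m(4H+2) candidates, so the selection is possible.

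Replace each selected term by a point of Λ within η of it. ∎

### Theorem 2 on the line

Fix a compact interval I of positive length and 0 < ε < 1. Choose L with μ(ℝ ∖ [−L, L]) < ε/4, and apply Lemma 6 with ε/4.

Repeat each of the J affine functions K times. Write the resulting list as ℓ_j(x) = s_jx + t_j for 1 ≤ j ≤ m = JK. Here K is chosen so large that

$$JK^{-\varepsilon/2}\|Q\|_A^{2+\varepsilon}\le\varepsilon^3 .$$

Apply Lemma 7 with N = 1/ε, and put

$$W_j(x)=K^{-1/2}\sum_{h=0}^Hq_h\,e(ht_j)\,e(\lambda_{j,h}x).$$

After reordering, these polynomials form an ε-family. For |x| ≤ L,

$$\big|W_j(x)-K^{-1/2}e(\nu_jx)\,Q(ax+\ell_j(x))\big|\le2\pi L\eta K^{-1/2}\|Q\|_A .$$

Consequently

$$\Big|\sum_j|W_j(x)|^2-R(ax,x)\Big|\le4\pi L\eta J\|Q\|_A^2 .$$

Choose η so that this is less than ε/4. This choice does not depend on a.

If Φ is continuous on (ℝ/ℤ) × [u, v], then

$$\int_u^v\Phi(ax,x)\,dx\to\int_u^v\int_0^1\Phi(y,x)\,dy\,dx\qquad(a\to\infty).$$

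This follows from the Riemann–Lebesgue lemma and uniform approximation by trigonometric polynomials in y. Apply it to the integrand of (7), on each interval where 1_I is constant. For large a we get

$$\int_{-L}^L\min\big(1,|R(ax,x)-1_I(x)|\big)\,dx<\varepsilon/2 .$$

Hence ‖Σ|W_j|² − 1_I‖₀ < ε. So 1_I ∈ 𝒞(Λ), and Proposition 5 applies.

We record one more property of these families. Their frequencies are 1-separated, and the squared moduli of all their coefficients sum to at most 2. The classical upper bound for 1-separated frequencies says that ∫|Σc_λe(λx)|²dx ≤ CΣ|c_λ|² over any unit interval, with C absolute. So σ = (Σ|W_j|²)^{1/2} satisfies

$$\int_u^{u+1}\sigma^2\,dx\le2C\qquad(u\in\mathbb R).\tag{11}$$

### Theorem 2 on the circle

Fix a nonzero smooth function w with 0 ≤ w ≤ 1 and compact support in (0, 1). Its Fourier transform ŵ(x) = ∫w(y)e(−xy)dy decays rapidly. It has no zero in [−1/2, 1/2], because there

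$$|\widehat w(x)|\ge\int_0^1w(y)\cos\big(2\pi x(y-\tfrac12)\big)\,dy>0 .$$

Expand y ↦ w(y)e(−xy) in a Fourier series on [0, 1], evaluate at the fractional part {λ}, and multiply by e(λx). This gives

$$w(\{\lambda\})\,e(\lfloor\lambda\rfloor x)=\sum_{k\in\mathbb Z}\widehat w(x+k)\,e(\lambda(x+k)).$$

For W = Σc_λe(λx), define

$$W^\flat(x):=\sum_\lambda c_\lambda w(\{\lambda\})\,e(\lfloor\lambda\rfloor x)=\sum_{k\in\mathbb Z}\widehat w(x+k)\,W(x+k).$$

Take the ε-families constructed above for an interval I ⊂ [−1/2, 1/2], with ε < 1/2. Their frequencies are 1-separated, so the W_j^♭ form a 2ε-family in ⌊Λ⌋. Put σ^♭ = (Σ|W_j^♭|²)^{1/2}. The triangle inequality in ℓ² gives

$$\big|\sigma^\flat(x)-|\widehat w(x)|\,\sigma(x)\big|\le\sum_{k\ne0}|\widehat w(x+k)|\,\sigma(x+k).$$

Let ε → 0, so that σ → 1_I in measure on bounded intervals. Each term on the right tends to zero in measure on [−1/2, 1/2]. By (11) and the decay of ŵ, the sum over |k| > k₀ tends to zero in L²[−1/2, 1/2] as k₀ → ∞, uniformly in ε.

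Hence σ^♭ → |ŵ|1_I in measure on 𝕋. So |ŵ|²1_I ∈ 𝒞(⌊Λ⌋), and Proposition 5 completes the proof of Theorem 2. ∎

### Proof of Theorem 1

We verify the hypothesis of Theorem 2. Put dₙ = λₙ₊₁ − λₙ and fix H. Choose n₁ so that |dₙ₊₁ − dₙ| ≤ H^{−3} for n ≥ n₁.

If d > 0 and |dₙ − d| ≤ H^{−3} for some n ≥ n₁, then

$$|\lambda_{n+h}-\lambda_n-hd|\le 1/H\qquad(0\le h\le H),$$

so d ∈ D_H(Λ). There are three cases.

- If (dₙ) is unbounded, then D_H(Λ) contains [d_{n₁}, ∞).
- If (dₙ) is bounded and divergent, then every D_H(Λ) contains the fixed interval (lim inf dₙ, lim sup dₙ). Now use (10).
- If dₙ → 0, then every large real number is within 1/H of Λ, so D_H(Λ) = (0, ∞). ∎

## 5. Proof of Theorem 3

We first prove an obstruction. The reflection argument in Step 1 and the decomposition in Step 2 adapt classical methods of Plessner and Marcinkiewicz (see [Zy]).

**Proposition 8.** Let α be a real C⁴ function with α^{(k)}(t) = O(t^{−k}) as t → ∞, for 1 ≤ k ≤ 4. Put λₙ = n + α(n) and

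$$A_n(x)=a_ne(\lambda_nx)+b_ne(-\lambda_nx).$$

Suppose that Σ_{n≥n₀}Aₙ converges to f a.e. on ℝ. Then there is a compact set E of positive measure such that

$$\int_E|f(x+j)|\,dx\le Cj^4\qquad(j\in\mathbb N).$$

In particular, exp(x) has no such expansion.

*Proof.* Discarding finitely many terms changes f by a bounded function. So we may assume that λ(t) = t + α(t) satisfies λ ≥ 2 and 1/2 ≤ λ′ ≤ 2 for t ≥ n₀. Write S_T = Σ_{λₙ≤T}Aₙ. Constants below may depend on the series.

*Step 1: bounds for the partial sums.* There is a bounded set E₀ of positive measure on which |S_T| ≤ C for all T. By the Riemann–Lebesgue lemma,

$$\int_{E_0}|A_n|^2=(|E_0|+o(1))(|a_n|^2+|b_n|^2).$$

So the coefficients are bounded, and |S_T| ≤ CT everywhere.

By the Lebesgue density theorem and Egorov's theorem, there are a compact E ⊂ E₀ of positive measure and r₀ > 0 such that

$$|[y-r,y+r]\setminus E_0|\le r/2\qquad(y\in E,\ 0<r\le r_0).$$

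Put δ(x) = dist(x, E). We claim that

$$|S_T(x)|\le C(1+T\delta(x))\qquad(x\in\mathbb R,\ T>0).\tag{12}$$

Only the case 0 < r := δ(x) ≤ r₀ needs proof. Let y ∈ E be nearest to x. The points z ∈ [y−r, y+r] for which z or (x+z)/2 lies outside E₀ have measure at most r/2 + r < 2r. Choose z for which both lie in E₀.

Put x₀ = (x+z)/2 and h = (x−z)/2, so |h| ≤ r. Then

$$S_T(x)+S_T(z)=2\sum_{\lambda_n\le T}A_n(x_0)\cos2\pi\lambda_nh=2S_T(x_0)\cos2\pi Th+4\pi h\int_0^TS_u(x_0)\sin2\pi uh\,du .$$

This proves (12).

*Step 2: the second primitive.* Define the bounded continuous function

$$G=-\frac1{4\pi^2}\sum_n\frac{A_n}{\lambda_n^2}=-\frac1{2\pi^2}\int_0^\infty S_T\,\frac{dT}{T^3}.$$

Fix y ∈ E and h > 0, and work on [y−h, y+h]. By (12), the contribution of T > 1/h is O(h²). The contribution U of T ≤ 1/h satisfies

$$U''=\sum_{\lambda_n\le1/h}(1-h^2\lambda_n^2)A_n=2h^2\int_0^{1/h}S_T\,T\,dT=O(1).$$

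So G is within Ch² of an affine function L_{y,h} on this interval.

The slopes of L_{y,h} and L_{y,h/2} differ by O(h), and their values at y differ by O(h²). Letting h → 0 through powers of 2 and summing these differences, we obtain an affine function L_y with

$$|G(x)-L_y(x)|\le C|x-y|^2\qquad(x\in\mathbb R,\ y\in E).$$

Comparing L_y and L_z at y and z gives |L_y′ − L_z′| ≤ C|y − z| for y, z ∈ E.

These are the hypotheses of Whitney's C^{1,1} extension theorem [St, Ch. VI, §2]. It provides a function G₁ with Lipschitz derivative such that G₁(y) = G(y) and G₁′(y) = L_y′ for y ∈ E. After multiplying by a cutoff, we may assume G₁ has compact support. Then G₁″ ∈ L²(ℝ), and G₂ = G − G₁ satisfies

$$|G_2|\le C\min(1,\delta^2).\tag{13}$$

*Step 3: translation by j as a multiplier.* Let β be a real odd C⁴ function that vanishes on [−1, 1] and satisfies β(λ(t)) = α(t) for t ≥ n₀. The chain rule gives β^{(k)}(ξ) = O(|ξ|^{−k}) for 1 ≤ k ≤ 4. For j ∈ ℕ we have e(jβ(±λₙ)) = e(±jλₙ).

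Fix an even smooth compactly supported χ, with 0 ≤ χ ≤ 1 and χ = 1 near 0. Define K = K_{j,T} by

$$\widehat K(\xi)=e(j\beta(\xi))\,\chi(\xi/T).$$

For 0 ≤ k ≤ 4, the k-th derivative of this function is bounded by Cj⁴|ξ|^{−k}, uniformly in T. By integration by parts, a smooth dyadic piece at |ξ| ≈ 2^l contributes at most Cj⁴2^{3l}min(1, (2^l|x|)^{−4}) to |K″(x)|. Summing over l ∈ ℤ gives

$$|K''(x)|\le Cj^4|x|^{-3}.\tag{14}$$

Since K″ is also bounded, it is integrable. Termwise convolution gives

$$(G*K'')(x)=\sum_n\chi(\lambda_n/T)\,A_n(x+j).$$

By summation by parts, this tends to f(x + j) a.e. as T → ∞.

By Plancherel's theorem, ‖G₁∗K″‖₂ ≤ ‖G₁″‖₂. For z ∉ E,

$$\int_E|x-z|^{-3}dx\le\min\big(\delta(z)^{-2},\,|E|\,\delta(z)^{-3}\big).$$

Together with (13) and (14), this yields

$$\int_E|G_2*K''|\le Cj^4\Big(|\{\delta\le1\}|+|E|\int_{\{\delta>1\}}\delta^{-3}\Big)\le C'j^4 .$$

Fatou's lemma finishes the proof. ∎

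### The classification

We use Hardy's theorem [Ha]: L-functions are closed under differentiation, and each is eventually smooth and monotone. In particular, each has a limit in [−∞, ∞].

Since λ(t) = o(t²), we have λ″ → 0. Let c₀ = lim λ′ ∈ [0, ∞]. If c₀ is 0 or ∞, then (2) holds and Theorem 1 applies.

Otherwise we may rescale so that c₀ = 1, since both (2) and the Menshov property on ℝ are invariant under dilation. Write λ(t) = t + α(t), so α′ → 0. Condition (2) is automatic for c ≠ 1. By l'Hôpital's rule,

$$\kappa:=\lim t\alpha'(t)=\lim\alpha(t)/\log t .$$

So (2) holds exactly when κ is infinite.

*Suppose κ is finite.* Every bounded L-function b satisfies tb′(t) → 0, since any other limit would make b unbounded. Applying this repeatedly, starting with b = tα′, gives α^{(k)}(t) = O(t^{−k}) for every k ≥ 1. By Proposition 8, ±Λ is not a Menshov spectrum.

*Suppose κ is infinite.* Write α′ = ±1/g, with a fixed sign and g > 0. Then g → ∞ and g(t) = o(t), so g′ → 0.

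Fix H. For a large integer q and s ∈ [1, 2], choose t with g(t) = q/s. As q → ∞, we have t → ∞ uniformly in s. Hence g = q/s + o(q) throughout [t, t + qH + 1]. With n = ⌈t⌉, integration gives

$$\lambda(n+hq)=\lambda(n)+h(q\pm s)+o(1)\qquad(0\le h\le H),$$

uniformly in s. For large q, the set D_H(Λ) therefore contains [q+1, q+2] or [q−2, q−1]. Theorem 2 applies. ∎

## 6. Proof of Theorem 4

The implication 1 ⇒ 2 is due to Kozma and Olevskiĭ [KO4, §4.1]. If λₙ = n + O(|n|^{−κ}), then a sufficiently high difference of (1), with step 1, is an absolutely convergent series. That difference of f is then essentially bounded, so f cannot be arbitrary.

For the converse we need localization at polynomial cost. Separating frequencies by dilates of an analytic polynomial is a device from [KO2]. In this section X = ℝ.

**Lemma 9.** Let I be a compact interval and 0 < ε < 1. There is B > 0 such that, for every sufficiently small β > 0, there is a polynomial

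$$V(x)=\sum_{m=1}^Dv_m\,e((m+\beta_m)x)$$

with 0 ≤ β_m ≤ β, D ≤ 1/β, ‖V‖_A ≤ β^{−B} and ‖|V|² − 1_I‖₀ < ε.

*Proof.* Choose an algebraic polynomial p, of degree r ≥ 1, with ‖|p|² − 1_I‖₀ < ε/2. Put b = β/r and

$$U_\beta(x)=p\Big(\frac{e(bx)-1}{2\pi ib}\Big)=\sum_{k=0}^ru_k\,e(kbx).$$

Then Σ|u_k| ≤ Cβ^{−r}, and U_β → p locally uniformly as β → 0.

By Runge's theorem, 1/z can be approximated within 1/2 by an algebraic polynomial p₁ on any proper closed arc of the unit circle. Substituting z = e(x) in 1 − zp₁(z), we obtain

$$A(x)=1+\sum_{m=1}^la_me(mx)$$

with |A| ≤ 1/2 outside a set of measure at most ε/(8(r+1)) per period. This polynomial does not depend on β.

Put s = ⌈(r+1)log₂(1/β)⌉ and M = ls + 1. Define

$$V(x)=\sum_{k=0}^ru_k\,e(kbx)\big(1-A(M^kx)^s\big).$$

The factor 1 − A(M^k x)^s has integer frequencies in [M^k, (M−1)M^k], and these ranges are disjoint. So V has the required form with D = M^{r+1}, which is at most 1/β for small β. Also

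$$\|V\|_A\le C\beta^{-r}\big(1+\|A\|_A^s\big)\le\beta^{-B}$$

for some B independent of β.

Finally, |V − U_β| ≤ Cβ outside a 1-periodic set of measure at most ε/8 per period. Such a set has μ-measure at most ε/4. Hence ‖|V|² − |p|²‖₀ < ε/2 for small β. ∎

Assume condition 2. Enumerate the pairs (I, ε), where I has rational endpoints and ε ∈ {1/2, 1/3, …}. At stage i, apply Lemma 9 to the i-th pair and put

$$K=\big\lceil(\beta^{-3B}\varepsilon^{-3})^{2/\varepsilon}\big\rceil .$$

There is B′ > 0, depending only on the pair, such that KD ≤ β^{−B′} for all small β.

By condition 2, there are arbitrarily large N with ω_N ≥ N^{−1/(2B′)}. For such an N take β = N^{−1/(2B′)}, so that KD ≤ √N. Choose N so large that:

- β is small enough for the statements above, and β < 1/(2i);
- N − √N exceeds 1/ε and all frequencies used at earlier stages.

Consider the polynomials

$$W_j(x)=K^{-1/2}\,e((N-jD)x)\,V(x),\qquad j=K,K-1,\dots,1 .$$

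Their spectra follow one another, their intensity is |V|², and

$$\sum_j\|W_j\|_A^{2+\varepsilon}\le K^{-\varepsilon/2}\beta^{-3B}\le\varepsilon^3 .$$

Their frequencies have distinct integer parts n ∈ (N − √N, N]. The corresponding fractional parts are at most β ≤ ω_N ≤ ωₙ. Declare these frequencies to be the λₙ.

Put λₙ = n for all n ≥ 0 that are never used, and λ₋ₙ = −λₙ. Then |λₙ − n| ≤ ω_{|n|} for n ≠ 0, and λₙ − n → 0.

Let Λ = {λₙ : n ≥ 1}. We have shown that 1_I ∈ 𝒞(Λ) for intervals with rational endpoints, and hence for all compact intervals. Proposition 5 completes the proof. ∎

## 7. An application to translates

**Corollary 10.** Let Λ be as in Theorem 1 or 2, for example Λ = {n^c} with 1 < c < 2. There is g ∈ L²(ℝ) whose translates by ±Λ span a dense subspace of L²(ℝ).

*Proof.* We use the weighted reformulation of [Ol]. Let f₁, f₂, … be the indicators of the intervals with rational endpoints. Expand each f_i as in (1), and let M_i be the supremum of the moduli of its partial sums. Each M_i is finite a.e.

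Choose c_i > 0 with μ{c_iM_i² > 2^{−i}} < 2^{−i}. By the Borel–Cantelli lemma, the weight

$$w(x)=e^{-|x|}\Big(1+\sum_ic_iM_i(x)^2\Big)^{-1}$$

is positive a.e. Every M_i lies in L²(w), so the expansions converge in L²(w) by dominated convergence. Hence the exponentials with frequencies in ±Λ are complete in L²(w). Take ĝ = √w and apply Plancherel's theorem. ∎

The methods here do not decide whether ±{n^c} is a Menshov spectrum for noninteger c > 2. They also leave open the question in [KO2] about slowly growing perturbations of the cubes.
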